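\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{An exact sampling method for cavities in a heat conductor\\ and a counterexample to linear sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of cavities in a heat conductor from the Neumann-to-Dirichlet map. By an integration in time and a time reversal we form a nonnegative self-adjoint operator from the data. A point lies in a Lipschitz cavity if and only if the transformed Green function belongs to the range of the square root of this operator. The time interval and the accessible part of the boundary may be arbitrarily small. For cavities with no boundary regularity we obtain a convergent reconstruction from noisy data with an explicit threshold. We also prove that the unmodified linear sampling method can fail. For a spherical cavity in a suitable smooth convex conductor, its indicator is asymptotically larger at some points inside the cavity than at some points outside, and no range test of $(FF^*)^{1/4}$ type is valid.
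\end{abstract}

\section{Introduction}

The linear sampling method of Colton and Kirsch \cite{CK} tests whether a point belongs to an obstacle by the size of an approximate solution to a linear equation. Its basic theory does not say that the solution produced by a regularization scheme has the expected size. In scattering theory this gap was addressed by Kirsch's factorization method \cite{Kirsch}, by Arens and Lechleiter \cite{Arens,AL}, and by Audibert and Haddar \cite{AH}. Their arguments use a symmetric factorization of the data operator, which is not available for the heat equation. This paper determines what happens in that case.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. The union $D$ of the cavities is a nonempty open set such that $\overline D\subset\Omega$ and $\Omega':=\Omega\setminus\overline D$ is connected. No regularity of $\partial D$ is assumed unless stated. We call $D$ Lipschitz if it is a finite union of Lipschitz domains with disjoint closures. Let $\Sigma\subset\partial\Omega$ be nonempty and relatively open, let $T>0$, and write $O_T=O\times(0,T)$ for a set $O$. For $g\in L^2(\Sigma_T)$, extended by zero to $(\partial\Omega)_T$, the \textit{forward problem}
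\begin{equation}\label{eq:fp}
\left\{\begin{array}{l}
(\partial_t-\Delta)u=0\ \textrm{ in }\Omega'_T,\\
\partial_\nu u=g\ \textrm{ on }(\partial\Omega)_T,\quad \partial_\nu u=0\ \textrm{ on }(\partial D)_T,\\
u=0\ \textrm{ at }t=0
\end{array}\right.
\end{equation}
has a unique variational solution $u^g\in L^2((0,T);H^1(\Omega'))\cap C([0,T];L^2(\Omega'))$. Let $v^g$ be the solution for $D=\emptyset$, and put
$$\Lambda_Dg=u^g|_{\Sigma_T},\qquad \Lambda_\emptyset g=v^g|_{\Sigma_T},\qquad F=\Lambda_D-\Lambda_\emptyset .$$

\medskip
{\bf Inverse Problem:} Decide from $\Lambda_D$, for each point $y\in\Omega$, whether $y\in D$.

\medskip
For $C^2$ boundaries and $\Sigma=\partial\Omega$, Heck, Nakamura and Wang \cite{HNW} introduced the sampling equation
\begin{equation}\label{eq:lsm}
Fg=\Gamma^0_{(y,s)},
\end{equation}
where $\Gamma^0_{(y,s)}$ is the Neumann Green function of $\partial_t-\Delta$ in $\Omega_T$ with pole $(y,s)$. They proved that approximate solutions exist whose norms blow up as $y\in D$ approaches $\partial D$, and, for $y\notin D$, as the discrepancy tends to zero. These solutions are selected with knowledge of $D$. Nakamura and Wang \cite{NW13,NW15,NW17} extended the method to inclusions and Robin cavities, and related it to the Green function of the cavity. Other approaches include the probe method \cite{DKN,IKN}, the enclosure method \cite{IK} and the no-response test \cite{SNW}, which use needles, large parameters or test domains. A factorization method for a parabolic-elliptic model is given in \cite{FGS}.

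The closest work is that of Guo, Nakamura and Wang \cite{GNW}, who propose a factorization method for an operator $QF$. Up to sign, $Q$ maps the trace on $\partial\Omega$ of the forward solution with a given flux on $\partial D$ to the trace of the backward solution with the same flux. This definition involves $D$, and its identification with time reversal in \cite[Section 3]{GNW} requires the flux to be symmetric about $T/2$. In fact $Q$ is unbounded: for the unit flux on $(T-\varepsilon,T)$ the first trace is $O(e^{-c/\varepsilon})$, whereas the second has norm at least $c\varepsilon$. We therefore do not see how to evaluate that test from the data, and we do not use it.

We prove two results. The first, Theorem \ref{th:main}, replaces the existence statements of \cite{HNW} by an exact criterion. We construct an operator $N\ge0$, which is an explicit linear expression in $\Lambda_D$ and $\Lambda_\emptyset$, and a test function $\ell_y$, such that for Lipschitz $D$
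$$y\in D\iff \ell_y\in\Ran N^{1/2}.$$
We also identify the indicator up to a bounded term and find its blowup rate at $\partial D$. For arbitrary $D$ the criterion holds at every $y\notin\partial D$, and it gives a convergent scheme for noisy data (Corollary \ref{cor:noise}).

One would prefer such a criterion for (\ref{eq:lsm}) itself. Our second result, Theorem \ref{th:fail}, rules out the standard candidates, already under the hypotheses of \cite{HNW}. Neither a threshold for the Tikhonov--Morozov solution of (\ref{eq:lsm}) in the limit of small discrepancy, nor the range of any power of $FF^*$, characterizes $D$ in general. This holds for every choice of $s$. It does not contradict the existence statements of \cite{HNW}, and it says nothing about computations at a fixed moderate noise level.

Several ingredients are known. The identity (\ref{eq:blago}) is the Blagoveshchenskii-type identity of the boundary control method for the heat equation \cite{ABR}. That finite-time data determine stationary data by analytic continuation is classical; see \cite{KKLM}. In our method this continuation occurs only in the proof. The treatment of the stationary operator follows the elliptic factorization method \cite{Bruhl,Gebauer}. The wave packets in the counterexample are in the spirit of the quasimodes of non-self-adjoint operators \cite{Davies}.

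Section 2 establishes the exact sampling method and Section 3 the counterexample. Two auxiliary estimates are proved in the appendices.

\section{Exact sampling method for identifying the cavity}

Fix $p>0$, put $\tau=T/2$, and fix $s\in(0,\tau)$. Unmarked norms and inner products are those of real $L^2$ spaces. Elements of $L^2(\Sigma_\tau)$ are extended by zero for $t>\tau$. The method uses the following objects, all computable from the data:
\begin{itemize}
\item $Jh(t):=\int_0^te^{p(t-t')}h(t')\,dt'$ for $0<t<T$;
\item $Rh(t):=h(T-t)$ for $0<t<\tau$;
\item $N:=R\,(JF+p^{-1}\Lambda_D)$, acting on $L^2(\Sigma_\tau)$, and $\ell_y:=RJ\big(\Gamma^0_{(y,s)}|_{\Sigma_T}\big)$.
\end{itemize}
For the analysis, let $\gamma$ be the trace on $\Sigma$, let $L_D,L_\emptyset\ge0$ be the Neumann Laplacians of $\Omega'$ and $\Omega$, and put
$$a_O(u,v)=\int_O(\nabla u\cdot\nabla v+puv)\,dx,\qquad \|u\|_O^2=a_O(u,u).$$
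We also need:
\begin{itemize}
\item $Eg:=\int_0^\tau e^{p(\tau-t)}g(t)\,dt$, \ $W_Dg:=u^g(\tau)$, \ $W_\emptyset g:=v^g(\tau)$;
\item $U^f:=(L_D+p)^{-1}\gamma^*f$, \ $V^f:=(L_\emptyset+p)^{-1}\gamma^*f$ and $F_pf:=\gamma(U^f-V^f)$ for $f\in L^2(\Sigma)$. Thus $a_{\Omega'}(U^f,\cdot)=(f,\gamma\,\cdot)$ on $H^1(\Omega')$, and similarly for $V^f$;
\item the Neumann function $G_y$ of $p-\Delta$ in $\Omega$, so that $(\gamma G_y,f)=V^f(y)$, and $k_y:=\Gamma^0_{(y,s)}(\cdot,\tau)\in L^2(\Omega)$;
\item $B_D:=p^{-1}-(L_D+p)^{-1}$ and $B_\emptyset:=(L_\emptyset+p)^{-1}$, both nonnegative and of norm at most $p^{-1}$.
\end{itemize}

\begin{lemma}\label{lem:fact}
We have
\begin{align}
N&=E^*F_pE+W_D^*B_DW_D+W_\emptyset^*B_\emptyset W_\emptyset,\label{eq:fact}\\
\ell_y&=e^{p(\tau-s)}E^*\gamma G_y-W_\emptyset^*B_\emptyset k_y.\label{eq:ell}
\end{align}
\end{lemma}
{\bf Proof.} The adjoints are
$$E^*\phi(t)=e^{p(\tau-t)}\phi,\qquad W_D^*\psi(t)=\gamma e^{-(\tau-t)L_D}\psi,\qquad W_\emptyset^*\psi(t)=\gamma e^{-(\tau-t)L_\emptyset}\psi.$$
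Let $g\in L^2(\Sigma_\tau)$ and $u=u^g$. The flux vanishes after time $\tau$, so $u(T-t)=e^{-(\tau-t)L_D}W_Dg$ for $0<t<\tau$. Hence
\begin{equation}\label{eq:blago}
R\Lambda_D=W_D^*W_D.
\end{equation}
Apply $J$ to $\partial_tu+L_Du=\gamma^*g$. Since $u(0)=0$, we have $J\partial_tu=u+pJu$, and so
$$Ju=(L_D+p)^{-1}(\gamma^*Jg-u).$$
Evaluating at $T-t$, where $Jg(T-t)=e^{p(\tau-t)}Eg$, gives
$$RJ\Lambda_D=E^*\gamma(L_D+p)^{-1}\gamma^*E-W_D^*(L_D+p)^{-1}W_D.$$
Subtract the same identity for $D=\emptyset$ and add $p^{-1}$ times (\ref{eq:blago}). This proves (\ref{eq:fact}).

The function $G_y$ is the Laplace transform at $p$ of the Neumann heat kernel with pole $y$. Splitting the Laplace integral at time $t-s$, we get for $t>\tau$
$$J\Gamma^0_{(y,s)}(t)=e^{p(t-s)}G_y-e^{-(t-\tau)L_\emptyset}(L_\emptyset+p)^{-1}k_y.$$
This proves (\ref{eq:ell}). \hfill$\Box$

\begin{lemma}\label{lem:stat}
The operator $F_p$ is self-adjoint and
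\begin{equation}\label{eq:energy}
(F_pf,f)=\|V^f\|_{\overline D}^2+\|U^f-V^f\|_{\Omega'}^2.
\end{equation}
Let $O$ be open with $\overline D\subset O\Subset\Omega$, or let $O=D$ if $D$ is Lipschitz. For each $\eta\in L^2(\Sigma)$ there is $Z\in H^1(\Omega)$ such that
$$\gamma Z=F_p^{1/2}\eta,\qquad \|Z\|_\Omega\le C_O\|\eta\|,\qquad (p-\Delta)Z=0\ \textrm{ in }\Omega\setminus\overline O,\qquad \partial_\nu Z=0\ \textrm{ on }\partial\Omega.$$
\end{lemma}
{\bf Proof.} Self-adjointness is clear. Write $U=U^f$ and $V=V^f$. Formula (\ref{eq:energy}) follows by expanding the last square and using $\|U\|^2_{\Omega'}=(f,\gamma U)$ and $a_{\Omega'}(U,V)=\|V\|_\Omega^2=(f,\gamma V)$. The variational equations also give
\begin{equation}\label{eq:scat}
a_{\Omega'}(U-V,\psi)=a_{\overline D}(V,\psi),\qquad\psi\in H^1(\Omega).
\end{equation}

We claim that $\|U-V\|_{\Omega'}\le C\|V\|_O$. If $O=D$ is Lipschitz, take for $\psi$ a bounded extension of $U-V$. Otherwise let $\chi\in C_0^\infty(O)$ equal $1$ near $\overline D$, and let $\psi\in H^1(\Omega')$. Then $a_{\Omega'}(U-V,(1-\chi)\psi)=0$ by (\ref{eq:scat}), and $a_{\Omega'}(U,\chi\psi)=0$. Thus $a_{\Omega'}(U-V,\psi)=-a_{\Omega'}(V,\chi\psi)$, and the claim follows.

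Consequently $|(F_p^{1/2}\eta,f)|\le C\|\eta\|\,\|V^f\|_O$. By Riesz's theorem, $(F_p^{1/2}\eta,f)=a_O(\psi,V^f)$ for all $f$, with some $\psi\in H^1(O)$ satisfying $\|\psi\|_O\le C\|\eta\|$. Define $Z$ by $a_\Omega(Z,\cdot)=a_O(\psi,\cdot)$ on $H^1(\Omega)$. Then $(\gamma Z,f)=a_\Omega(Z,V^f)=(F_p^{1/2}\eta,f)$, and $Z$ has the stated properties. \hfill$\Box$

\bigskip
Thus $N$ is self-adjoint and nonnegative. The next lemma shows that the last two terms in (\ref{eq:fact}) cannot imitate the first.

\begin{lemma}\label{lem:sep}
Let $\|\psi_1\|,\|\psi_2\|\le1$ and $\|E^*\phi-W_D^*\psi_1-W_\emptyset^*\psi_2\|\le\varepsilon$, where $0<\varepsilon\le1/2$. Then
$$\|\phi\|\le C\exp\big(-c\sqrt{\log(1/\varepsilon)}\big),$$
with $C,c>0$ independent of $\phi,\psi_1,\psi_2,\varepsilon$. In particular, $E^*\phi\in\Ran W_D^*+\Ran W_\emptyset^*$ implies $\phi=0$.
\end{lemma}
{\bf Proof.} Since $E^*$ is bounded below, $\|\phi\|\le C$. By the spectral theorem,
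$$\Psi(r)=\phi-e^{-pr}\big(\gamma e^{-rL_D}\psi_1+\gamma e^{-rL_\emptyset}\psi_2\big)$$
is holomorphic for $\re r>0$, with values in the complexification of $L^2(\Sigma)$, and $\|\Psi(r)-\phi\|\le Ce^{-p\re r}$ for $\re r\ge\tau/4$. By hypothesis, the $L^2$ norm of $\Psi$ over $(0,\tau)$ is at most $\varepsilon$. As $\Psi'$ is bounded on $[\tau/2,\tau]$, it follows that $\|\Psi\|\le C\varepsilon^{1/2}$ on this segment.

In the half-plane $\re r>\tau/4$ slit along the segment, the harmonic measure of the slit at a real point $r\ge\tau$ is at least $c/r$. The two-constants theorem gives $\|\Psi(r)\|\le C\varepsilon^{c/r}$. Hence $\|\phi\|\le C\varepsilon^{c/r}+Ce^{-pr}$, and we take $r=\tau+\sqrt{\log(1/\varepsilon)}$. \hfill$\Box$

\bigskip
We recall a standard consequence of the three-ball inequality (see \cite{ARRV}). If $\omega$ is a bounded domain, $A\subset\omega$ is compact and $B'\Subset\omega$ is a ball, there are $C>0$ and $\mu\in(0,1)$ such that
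\begin{equation}\label{eq:three}
\|w\|_{L^2(A)}\le C\|w\|_{L^2(B')}^\mu\|w\|_{L^2(\omega)}^{1-\mu}\qquad\textrm{whenever }(p-\Delta)w=0\textrm{ in }\omega.
\end{equation}

\begin{lemma}\label{lem:cauchy}
Let $K\subset\Omega$ be compact with $\Omega\setminus K$ connected, and let $A\subset\Omega\setminus K$ be compact. There are an open set $O_1$ with $K\subset O_1\Subset\Omega\setminus A$, and constants $C>0$, $\mu\in(0,1)$, such that
$$\|w\|_{L^2(A)}\le C\|\gamma w\|^\mu\|w\|_{\Omega\setminus\overline{O_1}}^{1-\mu}$$
for every $w\in H^1(\Omega\setminus\overline{O_1})$ with $(p-\Delta)w=0$ and $\partial_\nu w=0$ on $\partial\Omega$.
\end{lemma}
{\bf Proof.} Take a ball $B$ centered on $\Sigma$, with $B\cap\partial\Omega\subset\Sigma$ and $\overline B\cap K=\emptyset$. Choose a domain $\omega\Subset(\Omega\cup B)\setminus K$ containing $A$ and the closure of a ball $B'\subset B\setminus\overline\Omega$. Then choose $O_1$ with $\overline{O_1}\cap\overline\omega=\emptyset$. Extend $w$ by zero outside $\Omega$. For $\psi\in C_0^\infty(\omega)$,
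$$\int w\,(p-\Delta)\psi\,dx=-\int_\Sigma w\,\partial_\nu\psi\,dS.$$
The right side defines a functional on $H^2(\mathbb R^n)$ of norm at most $C\|\gamma w\|$. So there is $w_1\in L^2(\mathbb R^n)$ with $\|w_1\|\le C\|\gamma w\|$ and $(p-\Delta)(w-w_1)=0$ in $\omega$. Apply (\ref{eq:three}) to $w-w_1$, which equals $-w_1$ on $B'$. \hfill$\Box$

\bigskip
We can now state the first main result. For $\alpha>0$ define
$$g_\alpha^y=(N+\alpha)^{-1}\ell_y,\qquad I_\alpha(y)=(\ell_y,g_\alpha^y),\qquad I(y)=\lim_{\alpha\downarrow0}I_\alpha(y).$$
By the spectral theorem the limit is increasing, and it is finite exactly when $\ell_y\in\Ran N^{1/2}$.

\begin{theorem}\label{th:main}
The following hold for all $T$, $\Sigma$, $p$ and $s\in(0,T/2)$.
\begin{itemize}
\item[\rm(i)] $I$ is finite and locally bounded in $D$.
\item[\rm(ii)] For each compact $K\subset\Omega\setminus\overline D$ there is $c>0$ such that, for all small $\alpha$,
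$$I_\alpha(y)\ge\exp\big(c\sqrt{\log(1/\alpha)}\big),\qquad y\in K.$$
\item[\rm(iii)] If $D$ is Lipschitz, then for every $y\in\Omega$
$$y\in D\iff\ell_y\in\Ran N^{1/2}.$$
Moreover, if $G_y^D$ is the Neumann function of $p-\Delta$ in $D$, then uniformly for $y\in D$
$$I(y)=e^{p(T-2s)}\,(G_y^D-G_y)(y)+O(1).$$
As $\rho=\dist(y,\partial D)\to0$, $I(y)$ lies between two positive multiples of $\rho^{2-n}$ if $n\ge3$, and of $\log(1/\rho)$ if $n=2$.
\end{itemize}
\end{theorem}
{\bf Proof.} By Lemmas \ref{lem:fact} and \ref{lem:stat}, $N=\mathcal G\mathcal G^*$, where
$$\mathcal G(\eta,\psi_1,\psi_2)=E^*F_p^{1/2}\eta+W_D^*B_D^{1/2}\psi_1+W_\emptyset^*B_\emptyset^{1/2}\psi_2.$$
The variational description of Tikhonov regularization gives
\begin{equation}\label{eq:var}
I_\alpha(y)=\min_\xi\big\{\|\xi\|^2+\alpha^{-1}\|\ell_y-\mathcal G\xi\|^2\big\},\qquad I(y)=\inf\{\|\xi\|^2:\mathcal G\xi=\ell_y\},
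\end{equation}
with $\inf\emptyset=\infty$. Define
$$H(y):=\inf\{\|\eta\|^2:F_p^{1/2}\eta=\gamma G_y\}=\sup\{V^f(y)^2:(F_pf,f)\le1\},$$
the two expressions being equal by Riesz's theorem.

If $F_p^{1/2}\eta=\gamma G_y$, then $\ell_y=\mathcal G(e^{p(\tau-s)}\eta,0,-B_\emptyset^{1/2}k_y)$ by (\ref{eq:ell}). Conversely, if $\ell_y=\mathcal G(\eta,\psi_1,\psi_2)$, then $F_p^{1/2}\eta=e^{p(\tau-s)}\gamma G_y$ by Lemma \ref{lem:sep}. Therefore
\begin{equation}\label{eq:IH}
e^{p(T-2s)}H(y)\le I(y)\le e^{p(T-2s)}H(y)+p^{-1}\|k_y\|^2,\qquad y\in\Omega.
\end{equation}
The last term is bounded on compact subsets of $\Omega$.

\medskip
(i) Interior estimates and (\ref{eq:energy}) give $V^f(y)^2\le C\|V^f\|_D^2\le C(F_pf,f)$, locally uniformly in $y\in D$. Now use (\ref{eq:IH}).

\medskip
(ii) It suffices to treat $y\in B(y_0,r)$, where $\overline{B(y_0,4r)}\subset\Omega'$. Apply Lemma \ref{lem:cauchy} to the compact sets $\overline D\cup\overline{B(y_0,r)}$ and $A=\{2r\le|x-y_0|\le4r\}$, and put $O=O_1\setminus\overline{B(y_0,4r)}$. Let $(\eta,\psi_1,\psi_2)$ be the minimizer in (\ref{eq:var}), and put $m=1+I_\alpha(y)^{1/2}$. Its norm is at most $m$ and its residual is at most $m\sqrt\alpha$. By (\ref{eq:ell}) and Lemma \ref{lem:sep}, applied after division by $Cm$,
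$$\|e^{p(\tau-s)}\gamma G_y-F_p^{1/2}\eta\|\le Cm\exp\big(-c\sqrt{\log(1/\alpha)}\big).$$
Let $Z$ correspond to $e^{-p(\tau-s)}\eta$ and $O$ in Lemma \ref{lem:stat}, and put $w=G_y-Z$. Then $\|w\|_{\Omega\setminus\overline{O_1}}\le Cm$, so Lemma \ref{lem:cauchy} yields
$$\|w\|_{L^2(A)}\le Cm\exp\big(-c\mu\sqrt{\log(1/\alpha)}\big).$$
On the other hand, $(p-\Delta)w=\delta_y$ in $B(y_0,4r)$. Test this with $\chi(x)e^{\sqrt p(x_1-y_1)}$, where $\chi\in C_0^\infty(B(y_0,4r))$ equals $1$ on $B(y_0,2r)$. We get $1\le C\|w\|_{L^2(A)}$, which proves (ii).

\medskip
(iii) Let $y\in\partial D$ and suppose $H(y)<\infty$. Then $\gamma G_y=\gamma Z$, with $Z$ as in Lemma \ref{lem:stat} for $O=D$. By Lemma \ref{lem:cauchy}, $G_y=Z$ in $\Omega'$. This is impossible, because $\Omega'$ contains a cone with vertex $y$, on which $|\nabla G_y|\ge c|x-y|^{1-n}$ is not square integrable. Together with (i), (ii) and (\ref{eq:IH}), this proves the equivalence.

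It remains to compute $H$ in $D$. Let $\mathcal H=\{V\in H^1(D):(p-\Delta)V=0\}$. For $V\in\mathcal H$ define $SV\in H^1(\Omega')$ by
$$a_{\Omega'}(SV,\psi)=a_D(V,\psi),\qquad\psi\in H^1(\Omega).$$
This is possible because the right side depends only on $\psi|_{\partial D}$. The inner product
$$[V,\tilde V]=a_D(V,\tilde V)+a_{\Omega'}(SV,S\tilde V)$$
is equivalent to $a_D$ on $\mathcal H$, and $(F_pf,f)=[V^f,V^f]$ by (\ref{eq:energy}) and (\ref{eq:scat}).

The restrictions $V^f|_D$ are dense in $\mathcal H$. Indeed, let $V\in\mathcal H$ be $a_D$-orthogonal to them, and define $Z$ by $a_\Omega(Z,\cdot)=a_D(V,\cdot)$. Then $\gamma Z=0$, so $Z=0$ in $\Omega'$ by Lemma \ref{lem:cauchy}. Hence $V=Z|_D\in H_0^1(D)$, which forces $V=0$. We conclude that
\begin{equation}\label{eq:Hsup}
H(y)=\sup_{0\ne V\in\mathcal H}\frac{V(y)^2}{[V,V]}.
\end{equation}
Put $P=G_y^D-G_y\in\mathcal H$. The equations for the two Neumann functions give $SP=G_y|_{\Omega'}$. If $\chi\in C_0^\infty(D)$ equals $1$ near $y$, then for $V\in\mathcal H$
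$$[V,P]=a_D\big(V,P+(1-\chi)G_y\big)=a_D(V,G_y^D)-a_D(V,\chi G_y)=V(y).$$
Thus $H(y)=[P,P]=P(y)$, and (\ref{eq:IH}) gives the formula for $I$.

For the rate we use (\ref{eq:Hsup}). Interior estimates give $|V(y)|\le C\rho^{-n/q}\|V\|_{L^q(D)}$, uniformly in $q\ge1$. For $n\ge3$ take $q=2n/(n-2)$ and use Sobolev's inequality. For $n=2$ take $q=\log(1/\rho)$ and use $\|V\|_{L^q(D)}\le C\sqrt q\,\|V\|_D$. This proves the upper bound. For the lower bound choose $y^*$ with $|y-y^*|\le C\rho$ and $\dist(y^*,D)\ge c\rho$, and let $V$ be the fundamental solution of $p-\Delta$ with pole $y^*$. Then $V(y)$ is at least, and $\|V\|_D^2$ is at most, a constant times the stated rate. \hfill$\Box$

\bigskip
The rate in (ii), which we do not claim to be optimal, provides a threshold independent of $D$.

\begin{cor}\label{cor:noise}
Let $\|\Lambda^\delta-\Lambda_D\|\le\delta$ in the operator norm of $L^2(\Sigma_T)$. Let $N^\delta$ be the symmetric part of the operator obtained from $N$ on replacing $\Lambda_D$ by $\Lambda^\delta$. Put $\alpha=2p^{-1}e^{pT}\delta$ and
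$$D^\delta=\big\{y\in\Omega:\ \big(\ell_y,(N^\delta+\alpha)^{-1}\ell_y\big)\le\log(1/\delta)\big\}.$$
For any compact sets $K_1\subset D$ and $K_2\subset\Omega\setminus\overline D$, we have $K_1\subset D^\delta$ and $K_2\cap D^\delta=\emptyset$ when $\delta$ is small.
\end{cor}
{\bf Proof.} Since $\|J\|\le p^{-1}(e^{pT}-1)$, we have $\|N^\delta-N\|\le\alpha/2$. Hence $\frac12(N+\alpha)\le N^\delta+\alpha\le\frac32(N+\alpha)$, and the noisy indicator lies between $\frac23I_\alpha$ and $2I_\alpha$. Apply Theorem \ref{th:main} (i) and (ii). \hfill$\Box$

\section{Failure of the unmodified linear sampling method}

In this section $\Sigma=\partial\Omega$ and $D$ is the unit ball. We regard $F$ as an operator from $X$ to $Y$, where either $X=Y=L^2((\partial\Omega)_T)$ or, as in \cite{HNW},
$$X=L^2((0,T);H^{-1/2}(\partial\Omega)),\qquad Y=L^2((0,T);H^{1/2}(\partial\Omega)).$$
The indicator of the linear sampling method at discrepancy $\varepsilon$ is
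$$m_\varepsilon(y)=\inf\{\|g\|_X:\ \|Fg-\Gamma^0_{(y,s)}\|_Y\le\varepsilon\}.$$
This is the norm of the Tikhonov solution chosen by Morozov's principle. The method expects it to be smaller inside $D$ than outside.

We write $x=e^z\hat x$ with $|\hat x|=1$, and consider conductors
\begin{equation}\label{eq:Omega}
\Omega=\{0\}\cup\{x:\ z<d\,b(\hat x)\},\qquad b\in C^\infty(S^{n-1}),\quad \tfrac13\le b\le1,\quad b=1\textrm{ for }\hat x_1\le0,
\end{equation}
with small $d>0$. The plan is to estimate $v^h(y,t_0)$ by $\|h\|_X^{1-\theta}\|Fh\|_Y^\theta$. Near $-e_1$ this is possible with $\theta=\frac12-O(d)$. Near $e_1$, where $b$ will have a large slope, it fails for $\theta>\frac12-cMd$, with $M$ as large as we wish.

From now on $p$ is a complex variable. If $\Theta(\hat x)$ satisfies $\Delta_{S^{n-1}}\Theta=-m(m+n-2)\Theta$, then $Q(z)\Theta(\hat x)$ solves $(p-\Delta)V=0$ provided that
\begin{equation}\label{eq:ode}
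Q''+(n-2)Q'=\big(m(m+n-2)+pe^{2z}\big)Q.
\end{equation}
The following lemma is proved in Appendix \ref{app:ode}.

\begin{lemma}\label{lem:ode}
There are $p_0\ge1$ and $c,C>0$, depending only on $n$, with the following property. Let $|\arg m|\le\pi/16$ or $m=0$, let $|\arg p|\le5\pi/8$ and $|p|\ge p_0$, and put $\kappa=\sqrt{m^2+p}$. Then $\re\kappa\ge c|\kappa|\ge c^2(|m|+|p|^{1/2})$. Equation (\ref{eq:ode}) has nowhere vanishing solutions $Q^\pm$ on $[-1,1]$, holomorphic in $(m,p)$, such that $Q^\pm(0)=1$ and, with $\rho^\pm=(Q^\pm)'/Q^\pm$,
$$c|\kappa|\le\pm\re\rho^\pm\le|\rho^\pm|\le C|\kappa|,\qquad \big|\log|Q^\pm(z)|\mp z\re\kappa\big|\le C(1+|\kappa|z^2).$$
\end{lemma}

\begin{lemma}\label{lem:deep}
There is $C_1\ge1$, depending only on $n$, such that for small $d$, all $\Omega$ as in (\ref{eq:Omega}) and all $h\in X$,
$$|v^h(y,t)|\le C\|Fh\|_Y\qquad\textrm{if }-3d\le\log|y|\le-d-C_1d^2,\quad0<t<T.$$
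Here $C$ is independent of $h$, $y$ and $t$.
\end{lemma}
{\bf Proof.} Extend $h$ by zero for $t>T$. Let $\hat v,\hat w$ be the Laplace transforms of $v^h$ and $w=u^h-v^h$, for $\re p\ge p_0$. Let $\Theta$ run through a real orthonormal basis of spherical harmonics, and let $m$ be the degree of $\Theta$. In $D$ we have $\hat v=\sum c_\Theta\, \iota_m(z)\Theta$, where $\iota_m$ is the solution of (\ref{eq:ode}) regular at $x=0$. The function
$$\jmath_m=\frac{\rho^+(0)Q^--\rho^-(0)Q^+}{\rho^+(0)-\rho^-(0)}$$
solves (\ref{eq:ode}) with $\jmath_m(0)=1$ and $\jmath_m'(0)=0$. We have $\partial_\nu\hat w=0$ on $\partial\Omega$ and $\partial_z\hat w=-\partial_z\hat v$ on $\partial D$. Green's formula in $\Omega'$ therefore gives $c_\Theta\iota_m'(0)=\int_{\partial\Omega}\hat w\,\partial_\nu(\jmath_m\Theta)\,dS$. Writing $y=e^z\hat y$, we obtain
\begin{equation}\label{eq:kernel}
\hat v(y,p)=\int_{\partial\Omega}\mathcal K(x,y,p)\hat w(x,p)\,dS(x),\qquad
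\mathcal K=\sum_\Theta\frac{\iota_m(z)}{\iota_m'(0)}\,\Theta(\hat y)\,\partial_\nu(\jmath_m\Theta)(x).
\end{equation}

We estimate the terms of this series. By Lemma \ref{lem:ode},
$$|\jmath_m|+|\jmath_m'|\le C|\kappa|\exp(d\re\kappa+C|\kappa|d^2)\quad\textrm{on }[0,d].$$
Green's formula in balls shows that $\re(\iota_m'\overline{\iota_m})\ge0$. Combined with the trace theorem in $D$, it also shows that $|\iota_m(0)|\le C|\iota_m'(0)|$. The first fact implies $|\iota_m'-\rho^-\iota_m|\ge c|\kappa||\iota_m|$. Since the Wronskian $e^{(n-2)z}Q^-(\iota_m'-\rho^-\iota_m)$ is constant, it follows that
$$\left|\frac{\iota_m(z)}{\iota_m'(0)}\right|\le\frac{C}{|Q^-(z)|}\le C\exp(z\re\kappa+C|\kappa|z^2),\qquad-1\le z\le0.$$
The number of spherical harmonics of degree $m$, and their $C^1$ norms, grow polynomially in $m$. So if $C_1$ is large and $-3d\le z\le-d-C_1d^2$, the terms of degree $m$ in $\mathcal K$ contribute at most $C|\kappa|^Ce^{-d^2|\kappa|}$.

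Thus $\mathcal K$ is holomorphic in $p$ and $O(e^{-c_d|p|^{1/2}})$, uniformly in $x,y$. It is therefore the Laplace transform of a kernel supported in $t\ge0$ and bounded on $[0,T]$. By (\ref{eq:kernel}), $v^h(y,\cdot)$ is the causal convolution of this kernel with $w|_{\partial\Omega}$, which equals $Fh$ on $(0,T)$. \hfill$\Box$

\begin{lemma}\label{lem:upper}
There is $C_2>0$, depending only on $n$, with the following property. Let $d$ be small, let $\Omega$ be as in (\ref{eq:Omega}), and put $\theta_2=\frac12-C_2d$. If $0<t_0<T$ and $|y+e_1|<d^2/4$, then
$$|v^h(y,t_0)|\le C\|h\|_X^{1-\theta_2}\|Fh\|_Y^{\theta_2},\qquad h\in X.$$
\end{lemma}
{\bf Proof.} Let
$$\varphi=-z+\mu z^2-|\hat x+e_1|^2-L(t-t_0)^2,\qquad L=4d/\min(t_0,T-t_0)^2.$$
Appendix \ref{app:carleman} provides $\mu\ge1$ and a neighborhood $\omega$ of $-e_1$, both depending only on $n$, such that for all large $\lambda$
\begin{equation}\label{eq:carleman}
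\|e^{\lambda\varphi}v\|\le\|e^{\lambda\varphi}(\partial_t-\Delta)v\|,\qquad v\in C_0^\infty(\omega_T).
\end{equation}
Put $\chi=\chi_1(\varphi)\chi_2(z)$, with smooth cutoffs as follows. The function $\chi_1$ vanishes below $-d+5\mu d^2$ and equals $1$ above $-d+6\mu d^2$. The function $\chi_2$ is supported in $(-d-3C_1d^2,2d)$ and equals $1$ on $[-d-2C_1d^2,d]$. On the support of $\chi$ we have $|z|\le2d$, and hence
$$z\le d-\mu d^2,\qquad|\hat x+e_1|^2+L(t-t_0)^2\le3d.$$
This support is thus a compact subset of $(\omega\cap\Omega)_T$.

The function $(\partial_t-\Delta)(\chi v^h)$ is supported in the union of two sets. On the first, $\varphi\le-d+6\mu d^2$, and $|v^h|+|\nabla v^h|\le C\|h\|_X$ by interior estimates. On the second, $-d-3C_1d^2\le z\le-d-2C_1d^2$. There $\varphi\le d+(3C_1+4\mu)d^2$, and $|v^h|+|\nabla v^h|\le C\|Fh\|_Y$ by Lemma \ref{lem:deep} and interior estimates. Near $(y,t_0)$ we have $\chi=1$ and $\varphi\ge-d^2$.

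Apply (\ref{eq:carleman}) to $\chi v^h$ and use the interior $L^2$--$L^\infty$ estimate. With $C'=3C_1+6\mu+1$ we get
$$|v^h(y,t_0)|\le C\big(e^{-\lambda(d-C'd^2)}\|h\|_X+e^{\lambda(d+C'd^2)}\|Fh\|_Y\big)$$
for large $\lambda$. After increasing $C$, this holds for all $\lambda\ge0$. Choose $e^{2\lambda d}=\|F\|\,\|h\|_X/\|Fh\|_Y$, or let $\lambda\to\infty$ if $Fh=0$. The lemma follows with $C_2=C'/2$. \hfill$\Box$

\bigskip
We next construct fluxes whose reflection by the cavity is exceptionally weak. Put
$$\kappa_0=\sqrt{1+i},\qquad\beta_0=\re\kappa_0>0,\qquad\beta_1=\re\frac{2+i}{\kappa_0}.$$

\begin{lemma}\label{lem:packet}
For every sufficiently large $M$ there is $b$ as in (\ref{eq:Omega}) such that the following holds for all small $d$. Put $A_1=\beta_0d/2$ and $A_2=Md^2/100$. If $0<t_0<T$ and $|y-e_1|<d^3$, then for every sufficiently large $\lambda$ there is $h\in X$ with
$$|v^h(y,t_0)|\ge1,\qquad\|h\|_X\le e^{\lambda(A_1-A_2)},\qquad\|Fh\|_Y\le e^{-\lambda(A_1+A_2)}.$$
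\end{lemma}
{\bf Proof.} \textit{Step 1: an incident wave and its reflection.} Near $e_1$ define $\zeta=\zeta'+i\zeta''$ by $\hat x_1+i\hat x_2=e^{i\zeta}$, with $\zeta(e_1)=0$. Then $\zeta''\ge0$. For every complex $m$ the function $(x_1+ix_2)^m$ is harmonic near $e_1$, so $\Delta_{S^{n-1}}e^{im\zeta}=-m(m+n-2)e^{im\zeta}$. Let $(z_y,\zeta_y)=O(d^3)$ be the coordinates of $y$, and put
$$q=M(1-2i).$$
For $|p-i\lambda^2|\le\lambda^2/4$, with $Q^\pm,\rho^\pm$ taken at the parameters $(m,p)=(\lambda\xi,p)$, define
\begin{align*}
V_p^+(x)&=\int_{19/20}^{21/20}e^{-\lambda(\xi-1)^2/(2q)}\,e^{i\lambda\xi(\zeta-\zeta_y)}\,\frac{Q^+(z)}{Q^+(z_y)}\,d\xi,\\
V_p^-(x)&=-\int_{19/20}^{21/20}e^{-\lambda(\xi-1)^2/(2q)}\,e^{i\lambda\xi(\zeta-\zeta_y)}\,\frac{\rho^+(0)}{\rho^-(0)}\,\frac{Q^-(z)}{Q^+(z_y)}\,d\xi.
\end{align*}
Near $e_1$ these functions solve $(p-\Delta)V=0$, are holomorphic in $p$, and are $O(e^{C\lambda})$. They satisfy $\partial_z(V_p^++V_p^-)=0$ on $\partial D$. Since $\re(1/q)=1/(5M)>0$, the value
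\begin{equation}\label{eq:value}
V_p^+(y)=\int_{19/20}^{21/20}e^{-\lambda(\xi-1)^2/(2q)}\,d\xi\sim\sqrt{2\pi q/\lambda}\qquad(\lambda\to\infty)
\end{equation}
is independent of $p$.

\medskip
\textit{Step 2: pointwise bounds.} Suppose that $p=i\lambda^2+O(\lambda)$. For complex $\xi$ with $|\xi-1|\le1/10$, Lemma \ref{lem:ode} applies and $\kappa=\lambda\sqrt{\xi^2+i}+O(1)$. The integrands and their $x$-gradients are then bounded by
$$C\lambda\exp\big(\lambda(\re\mathcal E^\pm+C_0z^2+C_0d^3)\big),\qquad
\mathcal E^\pm(\xi)=-\frac{(\xi-1)^2}{2q}+i\xi\zeta\pm z\sqrt{\xi^2+i},$$
where $C_0$ depends only on $n$. Assume $M\ge16C_0$. We work in $\mathcal N=\{|\zeta|\le\delta,\ |z|\le\delta\}$, where $\delta=\delta(M)$ is small.

Put $\omega^\pm=i\zeta\pm z/\kappa_0$. Move the contour to the segment $\xi=1+q\omega^\pm+\sigma$, with $\sigma$ real and $|\sigma|\le1/20$, joined to the original endpoints by two short segments. On the shifted segment, Taylor's formula gives
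$$\mathcal E^\pm=i\zeta\pm z\kappa_0+\frac q2(\omega^\pm)^2-\frac{\sigma^2}{2q}+O\big(|z|(|q\omega^\pm|^2+\sigma^2)\big).$$
The choice of $q$ ensures that $\re(q/\kappa_0^2)=-M/2$ is negative. Thus
$$\re\frac q2(\omega^\pm)^2=-\frac M2\zeta'^2\pm M\beta_1\zeta'z-\frac M4z^2+O\big(M\zeta''(|\zeta|+|z|)\big).$$
Also $\re(i\zeta)=-\zeta''$ and $\re(\sigma^2/(2q))=\sigma^2/(10M)$. For small $\delta$ these terms absorb the errors, and
$$\re\mathcal E^\pm+C_0z^2\le\Phi^\pm:=\pm z(\beta_0+M\beta_1\zeta')-\frac M8(\zeta'^2+z^2)-\frac{\zeta''}2.$$
The same inequality holds on the two short segments. Indeed, as $\delta\to0$ its left side tends there uniformly to $-1/(4000M)$, while $\Phi^\pm\to0$. Hence
\begin{equation}\label{eq:point}
|V_p^\pm|+|\nabla V_p^\pm|\le C\lambda\,e^{\lambda(\Phi^\pm+C_0d^3)}\quad\textrm{in }\mathcal N.
\end{equation}

\medskip
\textit{Step 3: the conductor.} Decrease $\delta$ so that $M|\beta_1|\delta\le\beta_0/3$. Choose $b$ as in (\ref{eq:Omega}) with
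$$b=\frac{\beta_0}{2(\beta_0+M\beta_1\zeta')}\quad\textrm{for }|\zeta|\le\delta.$$
On $\partial\Omega\cap\mathcal N$ we have $z(\beta_0+M\beta_1\zeta')=A_1$ and $z\ge d/3$. Therefore, for small $d$,
\begin{equation}\label{eq:bdry}
\Phi^\pm+C_0d^3\le\pm A_1-Md^2/80\quad\textrm{on }\partial\Omega\cap\mathcal N.
\end{equation}
Let $\chi$ be a product of smooth cutoffs in $\hat x$ and in $z$, supported in the interior of $\mathcal N$ and equal to $1$ for $|\zeta|,|z|\le\delta/2$. In particular $\partial_z\chi=0$ on $\partial D$. On the support of $\nabla\chi$, the sum $\frac M8(\zeta'^2+z^2)+\frac12\zeta''$ has a positive lower bound independent of $d$. Since $z\le d$ in $\overline\Omega$ and $z\ge0$ outside $D$, there is $c_M>0$ such that, for all small $d$ and large $\lambda$,
\begin{equation}\label{eq:cut}
|(p-\Delta)(\chi V_p^+)|\le e^{-c_M\lambda}\ \textrm{ in }\Omega,\qquad|(p-\Delta)(\chi V_p^-)|\le e^{-c_M\lambda}\ \textrm{ in }\Omega'.
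\end{equation}
We take $d$ so small that $c_M>2(A_1+A_2)$.

\medskip
\textit{Step 4: passage to the time domain.} Let $k=\lceil\lambda\rceil$ and $p_j=i\lambda^2+i\pi j/t_0$, and put
$$v^\pm(x,t)=2^{-k}\sum_{j=0}^k(-1)^j\binom kj\,e^{p_jt}\,\chi(x)V_{p_j}^\pm(x).$$
The estimates (\ref{eq:point}) and (\ref{eq:cut}) hold for each $p_j$, and $|e^{p_jt}|=1$. They therefore pass to $v^\pm$, with $\partial_t-\Delta$ in place of $p-\Delta$.

At $t=t_0$ all the terms have the same phase at $y$, so $|v^+(y,t_0)|\ge c\lambda^{-1/2}$ by (\ref{eq:value}). At $t=0$ the sum is a $k$-th difference, with step $i\pi/t_0$, of a holomorphic function of $p$. Cauchy's estimate on discs of radius $\lambda^2/8$ gives, for large $\lambda$,
$$|v^\pm(x,0)|\le k!\Big(\frac{8\pi}{t_0\lambda^2}\Big)^kCe^{C\lambda}\le e^{-c_M\lambda}.$$

Set $h=\partial_\nu v^+$ on $(\partial\Omega)_T$. The difference $v^h-v^+$ has zero flux, and its source and initial value are $O(e^{-c_M\lambda})$. By the maximum principle and the energy estimate, it is $O(e^{-c_M\lambda})$ both uniformly and in $L^2((0,T);H^1(\Omega))$.

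In $\Omega'$ the function $u^h-v^+-v^-$ has equally small source and initial value. Its flux is zero on $\partial D$ and $-\partial_\nu v^-$ on $\partial\Omega$. On the outer boundary,
$$Fh=(u^h-v^+-v^-)+(v^+-v^h)+v^-.$$
The energy and trace estimates, together with (\ref{eq:point}) and (\ref{eq:bdry}), now give
$$\|Fh\|_Y\le C\lambda e^{-\lambda(A_1+Md^2/80)},\qquad\|h\|_X\le C\lambda e^{\lambda(A_1-Md^2/80)},\qquad|v^h(y,t_0)|\ge c\lambda^{-1/2}.$$
Multiply $h$ by the complex number that makes $v^h(y,t_0)=1$, and take the real part. Since $Md^2/80>A_2$, the powers of $\lambda$ are absorbed, and the lemma follows. \hfill$\Box$

\bigskip
We arrive at the second main result.

\begin{theorem}\label{th:fail}
Let $n\ge2$ and let $D$ be the unit ball. There are a smooth strictly convex domain $\Omega\supset\overline D$, nonempty open sets $U_1\subset D$ and $U_2\subset\Omega\setminus\overline D$, and numbers $0<\theta_1<\theta_2<1/2$, such that the following hold for all $0<s<T$, $y_1\in U_1$ and $y_2\in U_2$.
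\begin{itemize}
\item[\rm(i)] There are $c,C>0$ such that, for all small $\varepsilon$,
$$m_\varepsilon(y_1)\ge c\,\varepsilon^{1-1/\theta_1},\qquad m_\varepsilon(y_2)\le C\varepsilon^{1-1/\theta_2}.$$
In particular, $m_\varepsilon(y_1)/m_\varepsilon(y_2)\to\infty$ as $\varepsilon\to0$.
\item[\rm(ii)] $\Gamma^0_{(y_1,s)}\notin\Ran(FF^*)^{\theta/2}$ for $\theta>\theta_1$, whereas $\Gamma^0_{(y_2,s)}\in\Ran(FF^*)^{\theta/2}$ for $0<\theta<\theta_2$. Thus no power of $FF^*$ characterizes $D$, and the test with $(FF^*)^{1/4}$ rejects all of $U_1$.
\end{itemize}
\end{theorem}
{\bf Proof.} Fix $M>100\beta_0C_2$ large enough for Lemma \ref{lem:packet}, then $b$, and then a small $d$. The domain (\ref{eq:Omega}) is $C^2$-close to the unit ball, hence strictly convex. Put
$$U_1=D\cap B(e_1,d^3),\qquad U_2=B(-e_1,d^2/4)\setminus\overline D,\qquad
\theta_1=\frac{A_1-A_2}{2A_1}=\frac12-\frac{Md}{100\beta_0}.$$
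By the choice of $M$, we have $\theta_1<\theta_2=\frac12-C_2d$. Let $t_0=T-s$ and write $\Gamma_y=\Gamma^0_{(y,s)}|_{(\partial\Omega)_T}$.

Since $X$ is the dual of $Y$, the relation $(\cdot,\psi)_Y=\langle h(T-\cdot),\cdot\rangle$ defines an isometric correspondence between $\psi\in Y$ and $h\in X$. The Neumann heat kernels are symmetric in the space variables, so $\langle h(T-\cdot),Fg\rangle=\langle g(T-\cdot),Fh\rangle$ and $\langle h(T-\cdot),\Gamma_y\rangle=v^h(y,t_0)$. Hence
\begin{equation}\label{eq:dual}
\|\psi\|_Y=\|h\|_X,\qquad\|F^*\psi\|_X=\|Fh\|_Y,\qquad(\Gamma_y,\psi)_Y=v^h(y,t_0).
\end{equation}

(i) Let $\|Fg-\Gamma_{y_1}\|_Y\le\varepsilon$. With $h$ from Lemma \ref{lem:packet}, (\ref{eq:dual}) gives
$$1\le\varepsilon e^{\lambda(A_1-A_2)}+\|g\|_X\,e^{-\lambda(A_1+A_2)}.$$
Choose $\lambda$ so that the first term equals $1/2$. Then $\|g\|_X\ge\frac12(2\varepsilon)^{1-1/\theta_1}$.

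For $y_2$, Lemma \ref{lem:upper}, (\ref{eq:dual}) and Young's inequality give
$$|(\Gamma_{y_2},\psi)_Y|\le\varepsilon\|\psi\|_Y+C\varepsilon^{1-1/\theta_2}\|F^*\psi\|_X,\qquad\psi\in Y.$$
By the Hahn--Banach theorem, $\Gamma_{y_2}$ lies in the weakly compact convex set
$$\{e+Fg:\ \|e\|_Y\le\varepsilon,\ \|g\|_X\le C\varepsilon^{1-1/\theta_2}\}.$$
This proves (i).

\medskip
(ii) The ranges decrease as $\theta$ increases, so for the first assertion we may assume $\theta_1<\theta\le1$. If $\Gamma_{y_1}\in\Ran(FF^*)^{\theta/2}$, the moment inequality gives $|(\Gamma_{y_1},\psi)_Y|\le C\|\psi\|_Y^{1-\theta}\|F^*\psi\|_X^\theta$. Lemma \ref{lem:packet} then implies $1\le Ce^{-2\lambda A_1(\theta-\theta_1)}$ for all large $\lambda$, a contradiction.

Finally, let $\Pi_r$ be the spectral projection of $FF^*$ for $[0,r^2]$. Lemma \ref{lem:upper} and (\ref{eq:dual}), with $\psi=\Pi_r\Gamma_{y_2}$, give $\|\Pi_r\Gamma_{y_2}\|_Y\le Cr^{\theta_2}$. Summing over dyadic $r$ shows that $\Gamma_{y_2}\in\Ran(FF^*)^{\theta/2}$ for $\theta<\theta_2$. \hfill$\Box$

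\bigskip
Theorem \ref{th:main} applies to this same conductor and classifies every point correctly.

\appendix
\section{Solutions of the radial equation (\ref{eq:ode})}\label{app:ode}

We prove Lemma \ref{lem:ode}. Put $\sigma(z)=\sqrt{m^2+pe^{2z}}$. The angle between $m^2$ and $p$ is at most $3\pi/4$, and $|\arg\sigma^2|\le5\pi/8$. Hence, for $|z|\le1$, the quantities $\re\sigma$, $|\sigma|$, $|\kappa|$ and $|m|+|p|^{1/2}$ are comparable. In addition, $|\sigma'|\le C|\kappa|$.

The function $Q=\exp\int_0^z\rho$ solves (\ref{eq:ode}) if
$$\rho'+\rho^2+(n-2)\rho=\sigma^2+(n-2)m.$$
For $\rho=\pm\sigma+e$ this becomes
$$e'=-(\pm2\sigma+e+n-2)e+(n-2)(m\mp\sigma)\mp\sigma'.$$
The last two terms are $O(|\kappa|)$. For the upper sign, solve forward from $e(-1)=0$. As long as $|e|\le\re\sigma$, we have $|e|'\le-c|\kappa||e|+C|\kappa|$, and so $|e|\le C/c$. If $p_0$ is large, this bound is smaller than $\frac12\re\sigma$. The solution therefore exists on $[-1,1]$ and is uniformly bounded. For the lower sign, solve backward from $e(1)=0$ in the same way.

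The solutions depend holomorphically on the parameters. We have obtained
$$\rho^\pm=\pm\sigma+O(1)=\pm\kappa+O(1+|\kappa||z|),$$
which gives the bounds for $\rho^\pm$ and, after integration, those for $Q^\pm$. \hfill$\Box$

\section{The Carleman estimate (\ref{eq:carleman})}\label{app:carleman}

Estimates of this type are classical; see \cite{Yamamoto}. We give the proof to show that $\mu$ and $\omega$ do not depend on $L$, $t_0$ or $T$. Here $\nabla\varphi$ and $\varphi''$ denote the spatial gradient and Hessian, which are independent of $t$.

Choose $K>0$ so that the Hessian of $-z-|\hat x+e_1|^2$ at $-e_1$ is strictly greater than $-K$, and put $\mu=K+1$. At $-e_1$, the gradient $\nabla\varphi=-\nabla z$ is a unit vector, and the term $\mu z^2$ adds $2\mu\nabla z\otimes\nabla z$ to the Hessian. Thus, in a neighborhood $\omega$ of $-e_1$,
\begin{equation}\label{eq:pseudo}
\varphi''\ge-K,\qquad\varphi''(\nabla\varphi,\nabla\varphi)-K|\nabla\varphi|^2\ge1.
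\end{equation}
For real $v\in C_0^\infty(\omega_T)$ and $U=e^{\lambda\varphi}v$, we have $e^{\lambda\varphi}(\partial_t-\Delta)v=\mathcal SU+\mathcal AU$, where
$$\mathcal S=-\Delta-\lambda^2|\nabla\varphi|^2-\lambda\varphi_t,\qquad\mathcal A=\partial_t+2\lambda\nabla\varphi\cdot\nabla+\lambda\Delta\varphi.$$
Integration by parts gives
\begin{align*}
2(\mathcal SU,\mathcal AU)&=4\lambda\int\varphi''(\nabla U,\nabla U)+4\lambda^3\int\varphi''(\nabla\varphi,\nabla\varphi)U^2+O(\lambda^2)\|U\|^2,\\
\|\nabla U\|^2&=(\mathcal SU,U)+\lambda^2\int|\nabla\varphi|^2U^2+O(\lambda)\|U\|^2.
\end{align*}
Only the remainder terms involve $L$, $t_0$ and $T$. By (\ref{eq:pseudo}),
$$\|\mathcal SU+\mathcal AU\|^2\ge\|\mathcal SU\|^2-4K\lambda(\mathcal SU,U)+(4\lambda^3-C\lambda^2)\|U\|^2\ge\big(4\lambda^3-(C+4K^2)\lambda^2\big)\|U\|^2.$$
This proves (\ref{eq:carleman}) for large $\lambda$. \hfill$\Box$

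\begin{thebibliography}{99}
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009), 123004.
\bibitem{Arens} T. Arens, Why linear sampling works, Inverse Problems 20 (2004), 163--173.
\bibitem{AL} T. Arens and A. Lechleiter, The linear sampling method revisited, J. Integral Equations Appl. 21 (2009), 179--202.
\bibitem{AH} L. Audibert and H. Haddar, A generalized formulation of the linear sampling method with exact characterization of targets in terms of farfield measurements, Inverse Problems 30 (2014), 035011.
\bibitem{ABR} S. Avdonin, M. Belishev and Yu. Rozhkov, The BC-method in the inverse problem for the heat equation, J. Inverse Ill-Posed Probl. 5 (1997), 309--322.
\bibitem{Bruhl} M. Br\"uhl, Explicit characterization of inclusions in electrical impedance tomography, SIAM J. Math. Anal. 32 (2001), 1327--1341.
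\bibitem{CK} D. Colton and A. Kirsch, A simple method for solving inverse scattering problems in the resonance region, Inverse Problems 12 (1996), 383--393.
\bibitem{DKN} Y. Daido, H. Kang and G. Nakamura, A probe method for the inverse boundary value problem of non-stationary heat equations, Inverse Problems 23 (2007), 1787--1800.
\bibitem{Davies} E. B. Davies, Semi-classical states for non-self-adjoint Schr\"odinger operators, Comm. Math. Phys. 200 (1999), 35--41.
\bibitem{FGS} F. Fr\"uhauf, B. Gebauer and O. Scherzer, Detecting interfaces in a parabolic-elliptic problem from surface measurements, SIAM J. Numer. Anal. 45 (2007), 810--836.
\bibitem{Gebauer} B. Gebauer, The factorization method for real elliptic problems, Z. Anal. Anwend. 25 (2006), 81--102.
\bibitem{GNW} J. Guo, G. Nakamura and H. Wang, The factorization method for recovering cavities in a heat conductor, arXiv:1912.11590.
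\bibitem{HNW} H. Heck, G. Nakamura and H. Wang, Linear sampling method for identifying cavities in a heat conductor, Inverse Problems 28 (2012), 075014; arXiv:1112.5931.
\bibitem{IK} M. Ikehata and M. Kawashita, The enclosure method for the heat equation, Inverse Problems 25 (2009), 075005.
\bibitem{IKN} V. Isakov, K. Kim and G. Nakamura, Reconstruction of an unknown inclusion by thermography, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 725--758.
\bibitem{KKLM} A. Katchalov, Y. Kurylev, M. Lassas and N. Mandache, Equivalence of time-domain inverse problems and boundary spectral problems, Inverse Problems 20 (2004), 419--436.
\bibitem{Kirsch} A. Kirsch, Characterization of the shape of a scattering obstacle using the spectral data of the far field operator, Inverse Problems 14 (1998), 1489--1512.
\bibitem{NW13} G. Nakamura and H. Wang, Linear sampling method for the heat equation with inclusions, Inverse Problems 29 (2013), 104015.
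\bibitem{NW15} G. Nakamura and H. Wang, Reconstruction of an unknown cavity with Robin boundary condition inside a heat conductor, Inverse Problems 31 (2015), 125001.
\bibitem{NW17} G. Nakamura and H. Wang, Numerical reconstruction of unknown Robin inclusions inside a heat conductor by a non-iterative method, Inverse Problems 33 (2017), 055002.
\bibitem{SNW} S. Sun, G. Nakamura and H. Wang, On the convergence of the no-response test for the heat equation, arXiv:2506.23948.
\bibitem{Yamamoto} M. Yamamoto, Carleman estimates for parabolic equations and applications, Inverse Problems 25 (2009), 123013.
\end{thebibliography}

\end{document}
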